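\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{The Diagonal Property of Very General Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\maketitle

\begin{abstract}
We determine for which very general polarized abelian varieties the diagonal is the zero scheme of a section of a vector bundle of the expected rank. This never happens in dimension at least $4$, which answers a question left open by Debarre \cite{Deb}. In dimension $3$ we give a complete criterion, by determining which finite subschemes of an arbitrary smooth projective threefold are zero schemes of sections of bundles of rank $3$.
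\end{abstract}

\section{Introduction}

We work over $\mathbf{C}$. The vector bundle $\OO(1) \boxtimes T_{\mathbf{P}^n}(-1)$ on $\mathbf{P}^n \times \mathbf{P}^n$ has rank $n$, and it has a section whose zero scheme is the diagonal. The Koszul complex of this section is Beilinson's resolution. Following Pragacz, Srinivas and Pati \cite{PSP}, we say that a smooth projective variety $X$ of dimension $n$ has the \emph{diagonal property} if the diagonal of $X \times X$ is the zero scheme of a section of some vector bundle of rank $n$. No stability or positivity is required of the bundle.

Every curve has the diagonal property. The paper \cite{PSP} studies it for surfaces and shows that every abelian surface has it. Abelian varieties of higher dimension were taken up by Debarre \cite{Deb}. He showed with Picard bundles that Jacobians have the diagonal property, and with divisibility properties of Chern classes that certain abelian varieties without a principal polarization do not. He raised the possibility that the property characterizes Jacobians among principally polarized abelian varieties of Picard number one. As far as we know, however, no principally polarized abelian variety has been shown to lack it, and the following has remained open:

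\begin{question}
Does a very general principally polarized abelian variety of dimension $g \geq 4$ have the diagonal property?
\end{question}

We show that the answer is no, and we settle the same question for every dimension and every type of polarization. By Theorem \ref{theorem-main}, a very general polarized abelian variety of type $(1, d_2, \ldots, d_g)$ has the diagonal property if and only if
$$
g \leq 2, \qquad \text{or} \qquad g = 3 \text{ and } d_3 \text{ is odd}.
$$
The starting point is the following observation from \cite{PSP}, which turns the problem into one about a single point.

\begin{lemma}
\label{lemma-point}
An abelian variety $A$ of dimension $g$ has the diagonal property if and only if its origin is the zero scheme of a section of a vector bundle $E$ of rank $g$ on $A$. Such a bundle has $c_g(E) = 1$.
\end{lemma}

\begin{proof}
In one direction, restrict the bundle and the section to $A \times \{0\}$. In the other, pull them back along $(x,y) \mapsto x - y$. The top Chern number is the length of the zero scheme.
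\end{proof}

So there are two tasks: to obstruct bundles with $c_g = 1$, and to construct bundles with a section vanishing only once. Topology alone cannot do the first on a principally polarized abelian variety $(A, \theta)$, since $A$ is a deformation of a Jacobian. In Section \ref{section-reduction} we use instead that Chern classes are algebraic. They satisfy congruences which force the classes $\theta^i/i!$ to be algebraic as soon as $c_g = 1$. This conflicts with the following recent theorem, which is the one deep result we use.

\vspace{.5em}
\noindent \textbf{Theorem} (Engel, de Gaay Fortman and Schreieder \cite{EGFS})\textbf{.} \emph{Let $(A, \theta)$ be a very general principally polarized abelian variety of dimension $g \geq 4$, or the intermediate Jacobian of a very general cubic threefold. Then the class of every curve on $A$ is an even multiple of $\theta^{g-1}/(g-1)!$.}
\vspace{.5em}

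The second task is carried out in Section \ref{section-threefold}, on an arbitrary smooth projective threefold. Theorem \ref{theorem-threefold} says that the only obstruction to a finite local complete intersection being a zero scheme is one of parity. We prove it by placing the finite scheme on a curve, thickening the curve to a triple structure with prescribed dualizing sheaf, and applying Serre's construction twice. Building bundles from thickened curves is an idea of Ferrand \cite{Fer}, and the triple structures are those of B\u{a}nic\u{a} and Forster \cite{BF}. Section \ref{section-general} puts the two halves together.

Call $(A, \theta)$ \emph{Hodge general} if all its rational Hodge classes are polynomials in $\theta$. Our methods also give information about special abelian varieties:

\begin{corollary}
\label{corollary-special}
\begin{enumerate}
\item[(a)] A Hodge general principally polarized abelian variety with the diagonal property satisfies the integral Hodge conjecture in every degree.
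\item[(b)] The intermediate Jacobian of a very general cubic threefold does not have the diagonal property.
\item[(c)] An abelian threefold has the diagonal property if and only if it contains a divisor and a curve with odd intersection number.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{lemma-point} and Proposition \ref{prop-reduction}. The monodromy group of cubic threefolds has finite index in the symplectic group \cite{Bea}, so the intermediate Jacobian in (b) is Hodge general. Thus (b) follows from (a) and \cite{EGFS}. Part (c) is Lemma \ref{lemma-point} and Theorem \ref{theorem-threefold}.
\end{proof}

A very general abelian threefold of type $(1,1,3)$ has Picard number one and no principal polarization, and yet it has the diagonal property. So the principal polarization cannot be dropped from the characterization of Jacobians proposed by Debarre. We do not decide whether that characterization holds as he formulated it. Proposition \ref{prop-converse} indicates that Chern classes will not be enough to prove it.

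\section{Reduction to the Integral Hodge Conjecture}
\label{section-reduction}

Throughout this section $A$ is an abelian variety of dimension $g$, and $K_0(A)$ is the Grothendieck group of algebraic vector bundles on $A$. Characteristic classes are taken in cohomology, and we identify $H^{2g}(A, \mathbf{Z})$ with $\mathbf{Z}$. An integral class is \emph{algebraic} if it is the class of a cycle with integer coefficients. The Chern classes of any $\xi \in K_0(A)$ are algebraic. We will use Newton's identity in the form
\begin{equation}
\label{equation-newton}
c(\xi) = \exp \Big( \sum_{k \geq 1} (-1)^{k-1} (k-1)! \, \ch_k(\xi) \Big).
\end{equation}
What makes it useful on $A$ is the following standard lemma.

\begin{lemma}
\label{lemma-integral}
The classes $\ch_k(\xi)$ are integral. If $x$ is a sum of integral classes of positive even degree, then $x^n/n!$ is integral for all $n$.
\end{lemma}

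\begin{proof}
A torus is stably a wedge of spheres, so the first statement follows from Bott's integrality theorem for spheres. For the second, write $x = \sum x_j$ where each $x_j$ is an integer multiple of a monomial in a basis of $H^1(A, \mathbf{Z})$. The $x_j$ commute and have square zero, so $x^n/n!$ is their $n$-th elementary symmetric function.
\end{proof}

\begin{lemma}
\label{lemma-mod2}
For a vector bundle $E$ on $A$ we have $c(E) \equiv (1 + c_1(E)) \exp (c_2(E))$ modulo $2$.
\end{lemma}

\begin{proof}
Compare (\ref{equation-newton}) for $E$ and for $\det E$. They have the same $\ch_1$, and $\ch_2(\det E) - \ch_2(E) = c_2(E)$. Since $(k-1)!$ is even for $k \geq 3$, we get
$$
c(E) = (1 + c_1(E)) \exp(c_2(E)) \exp(2y),
$$
where $y$ is a sum of integral classes of positive even degree. By Lemma \ref{lemma-integral}, $\exp(c_2(E))$ is integral and $\exp(2y) = \sum 2^n (y^n/n!) \equiv 1$.
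\end{proof}

The next lemma is a congruence of the kind known for Bell and Touchard polynomials, and the proof is the usual one.

\begin{lemma}
\label{lemma-congruence}
Let $w_1, w_2, \ldots$ be integers, and define $a_n$ by
$$
\sum_{n \geq 0} a_n \frac{t^n}{n!} = \exp \Big( \sum_{k \geq 1} w_k \frac{t^k}{k} \Big).
$$
Then the $a_n$ are integers, and $a_{n+p} \equiv a_n a_p \pmod p$ for every prime $p$ and every $n \geq 0$.
\end{lemma}

\begin{proof}
Give a permutation with cycles of lengths $k_1, \ldots, k_r$ the weight $w_{k_1} \cdots w_{k_r}$. By the exponential formula, $a_n$ is the total weight of $S_n$. Let $\tau \in S_{n+p}$ be a $p$-cycle on the last $p$ letters. Conjugation by $\tau$ preserves weights, its nontrivial orbits have size $p$, and its fixed set is $S_n \times \langle \tau \rangle$. Hence $a_{n+p} \equiv a_n w$, where $w$ is the total weight of the subgroup $\langle \tau \rangle \subset S_p$. Taking $n = 0$ gives $w \equiv a_p$.
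\end{proof}

Let $\theta$ be a principal polarization. The integral class $\theta^i/i!$ is not divisible by any integer greater than $1$. So if $(A, \theta)$ is Hodge general, it generates the group of integral Hodge classes of degree $2i$.

\begin{prop}
\label{prop-reduction}
Let $(A, \theta)$ be a Hodge general principally polarized abelian variety, let $\xi \in K_0(A)$, and let $p$ be a prime which does not divide $c_g(\xi)$. Then for each $i \leq g$ there is an integer $m$ prime to $p$ such that $m \, \theta^i/i!$ is algebraic. In particular, if $c_g(\xi) = 1$ then $A$ satisfies the integral Hodge conjecture.
\end{prop}

\begin{proof}
By Lemma \ref{lemma-integral}, $\ch_k(\xi) = b_k \theta^k/k!$ with $b_k \in \mathbf{Z}$. Put $w_k = (-1)^{k-1} b_k$ for $1 \leq k \leq g$ and $w_k = 0$ for $k > g$. Then (\ref{equation-newton}) says that
$$
c_n(\xi) = a_n \, \theta^n/n! \qquad (n \leq g),
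$$
with $a_n$ as in Lemma \ref{lemma-congruence}. In particular $a_g = c_g(\xi)$.

We claim that $a_{jp}$ is prime to $p$ whenever $0 \leq jp \leq g$. If $p > g$ there is only $a_0 = 1$ to consider. Otherwise write $g = kp + r$ with $k \geq 1$ and $0 \leq r < p$. Then $a_g \equiv a_r a_p^k$, so $p$ does not divide $a_p$, and hence it does not divide $a_{jp} \equiv a_p^j$.

Now write $i = jp + s$ with $0 \leq s < p$. The class
$$
c_{jp}(\xi) \, \theta^s = a_{jp} \, (jp+1)(jp+2) \cdots (jp+s) \, \frac{\theta^i}{i!}
$$
is algebraic, and the coefficient is prime to $p$. If $c_g(\xi) = 1$ this applies to every $p$, so the algebraic classes have index $1$ in $\mathbf{Z} \, \theta^i/i!$.
\end{proof}

\section{The Threefold Case}
\label{section-threefold}

The aim of this section is the following result.

\begin{thm}
\label{theorem-threefold}
Let $X$ be a smooth connected projective threefold and let $Z \subset X$ be a finite local complete intersection subscheme of length $\ell > 0$. Then $Z$ is the zero scheme of a section of a vector bundle of rank $3$ if and only if $\ell$ is even or $X$ contains a divisor and a curve with odd intersection number.
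\end{thm}

Fix a very ample divisor $H$ on $X$. We first record the form of Serre's construction which we need; compare \cite[Section 4]{Har}.

\begin{lemma}
\label{lemma-serre}
Let $\mathcal{G}$ be a coherent sheaf on $X$ with $\sExt^i(\mathcal{G}, \OO_X) = 0$ for $i \geq 2$. Let $Q$ be a line bundle with $H^2(X, \sHom(\mathcal{G}, Q)) = 0$, and let $s$ be a global section of $\sExt^1(\mathcal{G}, Q)$. Then there is an extension $0 \to Q \to \mathcal{G}' \to \mathcal{G} \to 0$ such that $\sExt^i(\mathcal{G}', \OO_X) = 0$ for $i \geq 2$ and the sequence
$$
\sHom(\mathcal{G}', Q) \to \OO_X \xrightarrow{s} \sExt^1(\mathcal{G}, Q) \to \sExt^1(\mathcal{G}', Q) \to 0
$$
is exact.
\end{lemma}

\begin{proof}
By the local-to-global spectral sequence, $s$ lifts to $\mathrm{Ext}^1(\mathcal{G}, Q)$. Take the corresponding extension and apply $\sHom(-, Q)$.
\end{proof}

The parity hypothesis enters through the choice of a curve containing $Z$.

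\begin{lemma}
\label{lemma-curve}
Suppose that $\ell$ is even or that $X$ contains a divisor and a curve with odd intersection number. Then there are a line bundle $N$ on $X$ and an integral local complete intersection curve $Y \subset X$ such that $Z$ is a Cartier divisor on $Y$ and $\deg (N|_Y) \equiv \ell \pmod 2$.
\end{lemma}

\begin{proof}
If $\ell$ is even, set $N = \OO_X$ and $Y_0 = \emptyset$. Suppose $\ell$ is odd. By a theorem of Hironaka \cite{Hir}, every $1$-cycle on $X$ is rationally equivalent to an integral combination of smooth curves. So there are a line bundle $N$ and a smooth curve $Y_0$ with $N \cdot Y_0$ odd. A general surface of large degree containing $Y_0$ is smooth. Indeed, it is smooth away from $Y_0$ by Bertini's theorem, and along $Y_0$ because a general section of a globally generated bundle of rank $2$ on a curve has no zeros. Replacing $Y_0$ by a general member of $|Y_0 + 2mH|$ on this surface, with $m \gg 0$, we may assume that $Y_0$ is disjoint from $Z$.

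In either case, let $S$ be a general surface of large degree containing $Y_0 \cup Z$. As above, $S$ is smooth away from $Z$. It is therefore normal and integral, and $Y_0$ is a Cartier divisor on it. For $m \gg 0$ the sheaf $I_{Z/S}(Y_0 + 2mH)$ is globally generated and its sections embed $S \setminus Z$. Let $Y$ be cut out on $S$ by a general such section. Then $Y$ is a local complete intersection, and $Y \setminus Z$ is smooth and irreducible by Bertini's theorem. So $Y$ is integral.

At a point of $Z$, the two equations defining $Y$ are general elements of $I_Z$, so they are part of a minimal set of three generators. Thus $Z$ is a Cartier divisor on $Y$. Finally, $N \cdot Y \equiv N \cdot Y_0 \equiv \ell \pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-threefold}]
Suppose first that $Z$ is the zero scheme of a section of a bundle $E$ of rank $3$, with Chern classes $c_i$. Then $c_3 = \ell$. The class $[E] - [\det E] - 2[\OO_X]$ has Chern character $-c_2 + (c_3 - c_1c_2)/2$, so by Riemann--Roch its Euler characteristic is
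$$
\tfrac{1}{2} \big( \ell - (c_1 - K_X) \cdot c_2 \big).
$$
This is an integer. If $\ell$ is odd, it follows that the divisor class $c_1 - K_X$ has odd degree on some curve.

For the converse, take $Y$ and $N$ as in Lemma \ref{lemma-curve}. Write $I_Y$ for the ideal of $Y$ and $\mathcal{N} = I_Y/I_Y^2$ for its conormal bundle, which is locally free of rank $2$ on $Y$.

\vspace{.5em}
\noindent \underline{Step 1.} There are an ample line bundle $P$ on $X$ and a line bundle $M$ on $Y$, of degree as large as we like, with
\begin{equation}
\label{equation-root}
\omega_Y \otimes P \cong M^2(Z).
\end{equation}

Take $P = N(2mH)$ with $m \gg 0$. The line bundle $\omega_Y \otimes P(-Z)$ on $Y$ has even degree, because $\deg \omega_Y = 2p_a(Y) - 2$. The group $\mathrm{Pic}^0(Y)$ is divisible, so this line bundle has a square root $M$, whose degree tends to infinity with $m$. We fix $m$ so large that the bundles
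$$
\mathcal{N}^\vee \otimes M, \qquad M^3(Z) \otimes (\det \mathcal{N})^{-1}, \qquad M(Z), \qquad M^2(Z)
$$
are globally generated and have no $H^1$.

\vspace{.5em}
\noindent \underline{Step 2.} There are ideals $I_W \subset I_2 \subset I_Y$ with $I_Y^2 \subset I_2$, $I_YI_2 \subset I_W$ and
$$
I_Y/I_2 \cong M, \qquad I_2/I_W \cong M^2(Z),
$$
such that the multiplication $I_Y/I_2 \otimes I_Y/I_2 \to I_2/I_W$ is the natural inclusion $M^2 \to M^2(Z)$.

\vspace{.5em}
A general section of $\mathcal{N}^\vee \otimes M$ has no zeros, so it gives a surjection $\mathcal{N} \to M$. Its kernel is $K = \det \mathcal{N} \otimes M^{-1}$. Let $I_2$ be the kernel of $I_Y \to \mathcal{N} \to M$. Locally there is a regular sequence $x, y$ with $I_Y = (x, y)$ and $I_2 = (x^2, y)$. Hence $I_2/I_YI_2$ is locally free on $Y$ with basis $x^2, y$, and there is an exact sequence
$$
0 \to M^2 \to I_2/I_YI_2 \to K \to 0
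$$
whose first map is multiplication.

We have $\sHom(K, M^2(Z)) = M^3(Z) \otimes (\det \mathcal{N})^{-1}$. Since this has no $H^1$, the inclusion $M^2 \to M^2(Z)$ extends to a map $I_2/I_YI_2 \to M^2(Z)$. Any extension is surjective away from $Z$. We may add to it an element of $\mathrm{Hom}(K, M^2(Z))$, and by global generation a general choice makes it surjective at the points of $Z$ as well. Let $I_W$ be the kernel of the resulting surjection $I_2 \to M^2(Z)$.

\vspace{.5em}
\noindent \underline{Step 3.} The scheme $W$ defined by $I_W$ is a Cohen--Macaulay curve, and $\omega_W \otimes P$ has a global section $s$ whose cokernel is isomorphic to $\OO_Z$.

\vspace{.5em}
The sheaf $\OO_W$ is filtered by the line bundles $\OO_Y$, $M$ and $M^2(Z)$ on $Y$, so it is Cohen--Macaulay. The functor $\sExt^2(-, \omega_X)$ is exact on Cohen--Macaulay sheaves of dimension $1$, and it takes a line bundle $B$ on $Y$ to $\omega_Y \otimes B^{-1}$. Apply it to $\OO_W \to \OO_X/I_2 \to \OO_Y$ and tensor with $P$. We obtain a filtration $F_1 \subset F_2 \subset F_3 = \omega_W \otimes P$, and by (\ref{equation-root})
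$$
F_1 \cong M^2(Z), \qquad F_2/F_1 \cong M(Z), \qquad F_3/F_2 \cong \OO_Y.
$$
Thus $H^1(F_2) = 0$, and $1 \in H^0(\OO_Y)$ lifts to a section $s$ of $F_3$.

Multiplication by a function $a$ on $F_3$ is dual to multiplication by $a$ on $\OO_W$. Let $a$ be a local section of $I_Y$ which generates $I_Y/I_2$. Then $aF_3 \subset F_2$, and the induced map $F_3/F_2 \to F_2/F_1$ is the transpose of $a : I_Y/I_2 \to I_2/I_W$. By Step 2, in local bases this is multiplication by an equation of $Z$ on $Y$. Next let $a$ be a local section of $I_2$ which generates $I_2/I_W$. Then $aF_3 \subset F_1$, and the induced map $F_3/F_2 \to F_1$ is the transpose of $a : \OO_Y \to I_2/I_W$, which is an isomorphism.

It follows that $s : \OO_W \to F_3$ respects the filtrations, and that of the three induced maps
$$
\OO_Y \to F_3/F_2, \qquad I_Y/I_2 \to F_2/F_1, \qquad I_2/I_W \to F_1,
$$
the outer two are isomorphisms, while the middle one is injective with cokernel isomorphic to $\OO_Z$. The snake lemma gives $\mathrm{Coker}(s) \cong \OO_Z$.

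\vspace{.5em}
\noindent \underline{Step 4.} There is a coherent sheaf $\mathcal{F}$ of rank $2$ with $\sExt^1(\mathcal{F}, \OO_X) \cong \OO_Z$ and $\sExt^i(\mathcal{F}, \OO_X) = 0$ for $i \geq 2$.

\vspace{.5em}
Take $\mathcal{G} = I_W$ and $Q = \omega_X \otimes P$ in Lemma \ref{lemma-serre}. As $W$ is Cohen--Macaulay of codimension $2$, we have $\sHom(I_W, Q) = Q$ and $\sExt^1(I_W, Q) = \omega_W \otimes P$, and the higher $\sExt$ sheaves vanish. Also $H^2(X, Q) = 0$ by Kodaira vanishing. The section $s$ of Step 3 therefore gives a sheaf $\mathcal{F}$ with $\sExt^1(\mathcal{F}, Q) \cong \OO_Z$ and no higher $\sExt$ sheaves. Since $Z$ is finite, twisting by $Q^{-1}$ does not change $\OO_Z$.

\vspace{.5em}
\noindent \underline{Step 5.} Conclusion.

\vspace{.5em}
For $n \gg 0$ we have $H^2(X, \sHom(\mathcal{F}, \OO_X(nH))) = 0$ by Serre vanishing. Apply Lemma \ref{lemma-serre} to $\mathcal{F}$, to $Q = \OO_X(nH)$, and to a generator of $\sExt^1(\mathcal{F}, Q) \cong \OO_Z$. We get an extension
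$$
0 \to \OO_X(nH) \to E \to \mathcal{F} \to 0
$$
with $\sExt^i(E, \OO_X) = 0$ for all $i \geq 1$. So $E$ is locally free of rank $3$. The image of $E^\vee(nH) \to \OO_X$ is the annihilator of the generator, which is $I_Z$. In other words, $Z$ is the zero scheme of a section of $E(-nH)$.
\end{proof}

\section{The Very General Case}
\label{section-general}

Dividing a polarization by an integer if necessary, we may take its type to be $(d_1, \ldots, d_g)$ with $d_1 = 1$ and $d_i \mid d_{i+1}$.

\begin{thm}
\label{theorem-main}
Let $(A, L)$ be a very general polarized abelian variety of dimension $g$ and type $(1, d_2, \ldots, d_g)$.
\begin{enumerate}
\item[(a)] If $g \geq 4$, or if $g = 3$ and $d_3$ is even, then $c_g(E)$ is even for every vector bundle $E$ on $A$. In particular $A$ does not have the diagonal property.
\item[(b)] If $g \leq 2$, or if $g = 3$ and $d_3$ is odd, then $A$ has the diagonal property.
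\end{enumerate}
\end{thm}

We use two standard facts about such an $(A, L)$. First, its rational Hodge classes are polynomials in $L$; see \cite{Mat} or \cite[Chapter 17]{BL}. Second, there is an isogeny $\pi : A \to B$ of degree $d_1 \cdots d_g$ onto a principally polarized abelian variety $(B, \theta)$ with $\pi^*\theta = L$. The choices of $\pi$ define a finite correspondence between the two moduli spaces, so $(B, \theta)$ is again very general.

\begin{proof}[Proof of Theorem \ref{theorem-main}]
We prove (a) by distinguishing the parity of $d_g$. Let $E$ be a vector bundle on $A$.

\vspace{.5em}
\noindent \underline{Case 1.} $g \geq 3$ and $d_g$ is even.

Here the obstruction is purely Hodge theoretic, like those of \cite{Deb}. In a suitable basis $x_i, y_i$ of $H^1(A, \mathbf{Z})$ we have $L = \sum d_i e_i$ with $e_i = x_i y_i$. The coefficients of $L^2/2 = \sum_{i < j} d_id_j e_ie_j$ have greatest common divisor $d_2$. Hence $c_1(E) = bL$ and $c_2(E) = aL^2/2d_2$ for some integers $a$ and $b$. Put $k = \lfloor g/2 \rfloor$. Since $L^g = g! \, d_1 \cdots d_g$, Lemma \ref{lemma-mod2} gives
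$$
c_g(E) \equiv c_1(E)^{g-2k} \, \frac{c_2(E)^k}{k!} = b^{g-2k} a^k \cdot \frac{g!}{2^k k!} \cdot d_2^{\, g-1-k} \prod_{i=3}^g \frac{d_i}{d_2} \pmod 2.
$$
All the factors on the right are integers, and $g - 1 - k \geq 1$ because $g \geq 3$. So the right side is divisible by $d_2 \cdot (d_g/d_2) = d_g$, which is even.

\vspace{.5em}
\noindent \underline{Case 2.} $g \geq 4$ and $d_g$ is odd.

Now $\pi$ has odd degree. Multiplication by $\deg \pi$ on $A$ factors as $\rho \circ \pi$ for an isogeny $\rho : B \to A$, which also has odd degree. If $c_g(E)$ were odd, then so would be $c_g(\rho^*E) = \deg(\rho) \, c_g(E)$. Since $B$ is Hodge general, Proposition \ref{prop-reduction} with $p = 2$ and $i = g - 1$ would show that an odd multiple of $\theta^{g-1}/(g-1)!$ is algebraic. This contradicts the theorem of \cite{EGFS}.

\vspace{.5em}
In both cases $c_g(E) \neq 1$, so $A$ does not have the diagonal property by Lemma \ref{lemma-point}.

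For (b), the cases $g \leq 2$ are in \cite{PSP}. Let $g = 3$ and let $d_3$ be odd. The very general principally polarized threefold $B$ is a Jacobian, so it contains a curve $C$ with $\theta \cdot C = 3$. Then $L \cdot \pi^*C = 3 \deg \pi$ is odd. By Theorem \ref{theorem-threefold}, the origin of $A$ is the zero scheme of a section of a bundle of rank $3$, and Lemma \ref{lemma-point} completes the proof.
\end{proof}

Our last statement is a converse to Proposition \ref{prop-reduction}. It shows that on a Hodge general principally polarized abelian variety, the integral Hodge conjecture is the only obstruction to solving $c_g(\xi) = 1$ in $K_0$. Its hypothesis holds, for example, on every such variety which is isogenous to a Jacobian by an isogeny of degree prime to $(g-1)!$.

\begin{prop}
\label{prop-converse}
Let $(A, \theta)$ be a principally polarized abelian variety of dimension $g \geq 2$ on which $\theta^{g-1}/(g-1)!$ is algebraic. Then there is a class $\xi \in K_0(A)$ with $c(\xi) = \exp(\theta)$, and in particular with $c_g(\xi) = 1$.
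\end{prop}

\begin{proof}
A suitable integral combination $\eta$ of structure sheaves of curves and points has $\ch(\eta) = \theta^{g-1}/(g-1)!$. Identify $A$ with its dual by means of $\theta$. The Fourier--Mukai transform acts on $K_0(A)$, and the induced map on cohomology takes $\theta^{g-1}/(g-1)!$ to $\pm \theta$ \cite[Chapter 16]{BL}. So, up to sign, the transform of $\eta$ is a class $\xi$ with $\ch(\xi) = \theta$. By (\ref{equation-newton}), $c(\xi) = \exp(\theta)$.
\end{proof}

\end{document}
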